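\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PS}{P\mathcal{S}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Loc}{\mathrm{Loc}}

\begin{document}

\title[Steenrod operations and the pair-of-pants at every slope]{Steenrod operations and the equivariant pair-of-pants at every slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wilkins identified Seidel's equivariant pair-of-pants product for a small Hamiltonian with the quantum Steenrod square. We remove the smallness assumption for stably framed Liouville manifolds, and work at every prime. For a Hamiltonian of any slope, the product followed by localisation is the total Steenrod operation of a Floer homotopy type, which we define by finite dimensional approximation. The main step is to show that on $\C^m$ the pair-of-pants product is a continuation map. As applications we determine the kernel of the equivariant $c^*$-map up to torsion, and prove a multiplicative Cartan relation on the whole of symplectic cohomology.
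\end{abstract}

\maketitle

\section{Introduction}

We fix a prime $p$, write $G=\Z/p$, and take cohomology with coefficients in $\F_p$. Let $R=H^*(BG)$, let $\hbar\in R^2$ be the Euler class of the standard character, and put $\hat R=R[\hbar^{-1}]$. For $p=2$ we have $R=\F_2[h]$ and $\hbar=h^2$.

The equivariant pair-of-pants product, due to Seidel \cite{Se} for $p=2$ and to Shelukhin and Zhao \cite{SZ} in general, gives a power operation
$$\PS:HF^*(H)\to HF^{p*}_{eq}(p\cdot H).$$
Wilkins \cite[Theorem 1.1]{Wi} computed it for $p=2$ when $H$ is a $C^2$-small Hamiltonian on an exact or monotone convex manifold. He showed that
\begin{equation}\label{eq:wilkins}
\PS\circ\Psi=\Psi_{eq}\circ Q\mathcal S,
\end{equation}
where $\Psi$ and $\Psi_{eq}$ are PSS isomorphisms and $Q\mathcal S$ is the quantum Steenrod square. In the exact case $Q\mathcal S$ is the classical operation. Bai and Xu \cite[Theorem J]{BX} have since proved a comparison of this kind for all primes and all closed symplectic manifolds.

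On a closed manifold nothing is lost by taking $H$ small. On an open manifold $M$, however, \eqref{eq:wilkins} only reaches the image of $c^*:QH^*(M)\to SH^*(M)$, which is a finite dimensional part of a group that is usually infinite dimensional. Seidel pointed out \cite[Section 2]{Se} that relating his product to the localisation theory of Hendricks \cite{He}, which assumes a stable trivialisation, should involve the Floer homotopy type of Cohen, Jones and Segal \cite{CJS}. Such homotopy types were later constructed by Large \cite{La}, and equivariantly by Rezchikov \cite{Re}. We are not aware of an earlier comparison between $\PS$ and the Steenrod operations of a Floer homotopy type at large slope. This paper gives one.

Let $M$ be a Liouville manifold with a \emph{stable framing}, that is, a stable trivialisation of the symplectic vector bundle $TM$. Examples are smooth affine complete intersections, Milnor fibres, and cotangent bundles of stably parallelisable manifolds. To a Hamiltonian $H$ on $M$ we attach a finite pointed $G$-complex $X^{(p)}$. It is the Conley index of a Fourier truncation of an action functional on $p$-periodic loops, with $G$ acting by rotation. Its fixed set $X$ is the corresponding space for $1$-periodic loops. There are an integer $d$ and isomorphisms
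$$\Theta:HF^*(H)\to\tilde H^{*+2d}(X),\qquad \Theta_{eq}:HF^*_{eq}(p\cdot H)\to\tilde H_G^{*+2pd}(X^{(p)}).$$
Take the total Steenrod operation of $X$, and the restriction map from $X^{(p)}$ to $X$, and divide both by $(-\hbar^{p-1})^d$ to undo the shift. This gives
$$\St:HF^*(H)\to HF^*(H)\otimes\hat R,\qquad \Loc:HF^*_{eq}(p\cdot H)\to HF^*(H)\otimes\hat R.$$
Neither definition involves the pair-of-pants. Our main result is the following. In it, $p$-admissible means linear at infinity and nondegenerate in period $p$ (Section \ref{sec:liouville}).

\begin{thm}\label{thm:main}
Let $M$ be a stably framed Liouville manifold and let $H$ be a $p$-admissible Hamiltonian of arbitrary positive slope. Then
$$\Loc\circ\PS=\St.$$
The maps $\St$ and $\Loc$ have the following properties.
\begin{enumerate}
\item They depend on no choice other than the homotopy class of the stable framing, and they commute with continuation maps.
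\item $\Loc$ becomes an isomorphism after inverting $\hbar$.
\item If the slope of $H$ is small, then $\St\circ\Psi=(\Psi\otimes1)\circ\St$, with the classical operation of $M$ on the right, and $\Loc\circ\Psi_{eq}=\Psi\otimes1$.
\end{enumerate}
\end{thm}

By (3), the case of small slope is precisely \eqref{eq:wilkins} for these manifolds. The proof does not use \eqref{eq:wilkins}. Localisation forgets $\hbar$-torsion, which can be present at large slope, and the next statement accounts for it as well.

\begin{thm}\label{thm:space}
In the situation of Theorem \ref{thm:main} there is a $G$-map $\pi:X^{(p)}\to X^{\wedge p}$, whose restriction to the fixed set is homotopic to the diagonal, such that the following diagram commutes:
$$\begin{CD}
HF^*(H)@>{\PS}>>HF^{p*}_{eq}(p\cdot H)\\
@V{\Theta}V{\cong}V @V{\Theta_{eq}}V{\cong}V\\
\tilde H^{*+2d}(X)@>{x\,\mapsto\,\pi^*(x^{\otimes p})}>>\tilde H^{p*+2pd}_G(X^{(p)}).
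\end{CD}$$
\end{thm}

After the preliminaries, Section \ref{sec:linear} compares equivariant Floer theory on a vector space with its finite dimensional approximations. These approximations go back to Conley and Zehnder \cite{CZ}. Comparisons of this type, in other settings, are due to Viterbo \cite{V2}, Kragh \cite{Kr}, and Abbondandolo and Kang \cite{AK}.

Section \ref{sec:pants} contains the main idea. The pair-of-pants is a branched cover of the cylinder, so a map from it to $\C^m$ is a section of a vector bundle of rank $pm$ on the cylinder. The natural metric on this bundle degenerates at the branch point. Smoothing the metric does not change the solutions, and it creates curvature of one sign. The product thereby becomes a monotone continuation map on $(\C^m)^p$ which is the identity on the fixed locus.

In Section \ref{sec:models} we realise the Floer theory of $M$ as the negative action part of Floer theory on $\C^m$. Section \ref{sec:proof} proves the two theorems and passes to symplectic cohomology. As in \cite{Wi}, we let $SH^*_{eq}(M)=\varinjlim HF^*_{eq}(p\cdot H)$, and $c^*_{eq}:H^*(M)\otimes R\to SH^*_{eq}(M)$ is the map induced by $\Psi_{eq}$.

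\begin{corollary}\label{cor:sh}
For a stably framed Liouville manifold, $\Loc\circ\PS=\St$ on all of $SH^*(M)$. Moreover
$$\ker c^*_{eq}\subset(\ker c^*)\otimes R,$$
with equality after inverting $\hbar$.
\end{corollary}

The Cartan relation of \cite[Theorem 1.4]{Wi} is phrased in terms of an auxiliary module structure, because $SH^*_{eq}(M)$ has no evident product. The target of $\Loc$ does have one. In Section \ref{sec:cartan} we prove the relation in its usual form.

\begin{thm}[Cartan relation]\label{thm:cartan}
For a stably framed Liouville manifold and homogeneous $x,y\in SH^*(M)$,
$$\Loc\,\PS(x*y)=(-1)^{|x||y|p(p-1)/2}\,\Loc\,\PS(x)*\Loc\,\PS(y),$$
where $*$ is the pair-of-pants product.
\end{thm}

Exactness cannot be dropped from Theorem \ref{thm:main}, as Remark \ref{rmk:monotone} shows. Floer homotopy types also exist when $TM$ is only the complexification of a real bundle, and we do not prove the theorem in that generality. Nor do we compare our spaces with the flow category constructions of \cite{La,Re}, or $\Loc$ with the construction of \cite{He}.

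\section{Preliminaries}

\subsection{Liouville manifolds}\label{sec:liouville}
Let $(M,\theta)$ be the completion of a Liouville domain, and let $\omega=d\theta$. The radial function $r:M\to[0,\infty)$ is homogeneous of degree one under the Liouville flow. It vanishes on the skeleton and is smooth and positive elsewhere. We use $\omega(\cdot,X_H)=dH$, and the action of a loop $x$ is $\int(-x^*\theta+H_t(x)\,dt)$. Inputs are placed at $s=+\infty$, so the Floer differential increases action. Orbits of all homotopy classes are included. The stable framing gives a $\Z$-grading, in which a minimum of a small Hamiltonian has degree zero.

Let $q\ge1$. A $1$-periodic Hamiltonian $H$ is \emph{$q$-admissible} if $H=\lambda r+c$ outside a compact set, where $\lambda>0$ and $q\lambda$ is not a Reeb period, and all its $q$-periodic orbits are nondegenerate. We call $\lambda$ the slope. It is \emph{small} if $p\lambda$ is less than every Reeb period. We write $q\cdot H$ for $qH_{qt}$, and identify its $1$-periodic orbits with the $q$-periodic orbits of $H$.

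\subsection{Equivariant Floer cohomology}\label{sec:borel}
We use the Borel construction of \cite{Se,SZ,Wi}. The sphere $S^\infty$ carries a free $G$-action, a shift map and an invariant Morse function. The auxiliary data depend on $v\in S^\infty$. They are equivariant, shift invariant, and locally constant near the critical points. One counts pairs $(w,u)$, where $w$ is a gradient line in $S^\infty$ and $u$ solves Floer's equation with the data attached to $w(s)$. The resulting complexes and maps are $\F_p[\hbar]$-linear.

Our Floer complexes are $\Z$-graded and finite dimensional. Any bounded range of degrees therefore involves only a finite dimensional sphere, and all uniform bounds below refer to such a sphere.

If transversality holds for invariant data that do not depend on $v$, then the equivariant complex is the group cochain complex $C^*(G;CF^*)$. The same is true of maps. Indeed, a pair in which $w$ and $u$ can be translated independently is not rigid.

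\subsection{The equivariant pair-of-pants product}\label{sec:product}
For $q\geq2$ let
$$S_q=\{(s,t,y)\in\R\times\R/\Z\times\C:\ y^q=1-e^{-2\pi(s+it)}\}.$$
This is a cyclic cover of the cylinder, branched at $y=0$. It has $q$ positive ends of length $1$ and one negative end of length $q$. The product counts solutions on $S_q$ of
\begin{equation}\label{eq:pants}
(du-X_{H_t}\otimes dt)^{0,1}=0.
\end{equation}
For transversality $J$ depends on the point of $S_q$, and $H$ receives an arbitrarily small, compactly supported perturbation. For $q=2$ this defines $*$.

For $q=p$ we also let the data depend on $w(s)$, equivariantly for the deck group. Far out on the positive ends they are independent of $w$ and are the same on each end. This defines
$$\mathcal P:H^*(G;CF^*(H)^{\otimes p})\to HF^*_{eq}(p\cdot H),\qquad \PS(x)=\mathcal P(x^{\otimes p}).$$
By the usual homotopy arguments these maps, and the PSS maps, are independent of the data and commute with continuation; see \cite{Wi}.

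We will use the integrated maximum principle in the following form.

\begin{lemma}[{\cite[Lemma 7.2]{AS}, \cite[Lemma 2.2]{CO}}]\label{lem:escape}
Let $C$ be a Liouville subdomain of an exact symplectic manifold. Consider Floer's equation, a continuation equation or \eqref{eq:pants}. Suppose that $dr\circ J=-\theta$ and $H_s=\lambda_sr+c_s$ near $\partial C$, that $\partial_s(H_s-c_s)\le0$ outside $C$, and that any perturbation is supported inside $C$. Then every solution with all its asymptotic orbits inside $C$ stays in $C$.
\end{lemma}

\subsection{Steenrod operations}\label{sec:steenrod}
For a finite pointed complex $X$ and $x\in\tilde H^*(X)$, let $x^{\otimes p}\in\tilde H^{p*}_G(X^{\wedge p})$ be the external power. Its restriction to the diagonal is the total Steenrod operation $\St(x)\in\tilde H^*(X)\otimes R$; see \cite{SE}. For $p=2$ it equals $\sum_i Sq^i(x)h^{|x|-i}$. For odd $p$ its coefficients are, up to units, the classes $P^ix$ and $\beta P^ix$. It is additive, and
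\begin{equation}\label{eq:classicalcartan}
\St(x\times y)=(-1)^{|x||y|p(p-1)/2}\,\St(x)\times\St(y).
\end{equation}
If $W$ is a unitary representation of $G$, its Thom class restricts to $e(W/W^G)$ times the Thom class of $W^G$. This Euler class is invertible in $\hat R$. In particular, $\St$ multiplies the Thom class of a complex vector space $V$ by $e(V^p/V)=(-\hbar^{p-1})^{\dim V}$. All dimensions are complex.

\section{Finite dimensional approximation}\label{sec:linear}

\subsection{A class of functionals}
Let $W$ be a unitary representation of $G$. We let $G$ act on loops $x:\R/\Z\to W$ through $W$, and we write $\|x\|$ for the $L^2$-norm. Let $P_N$ be the orthogonal projection onto $E_N=\bigoplus_{|k|\le N}e^{2\pi ikt}W$, and let $\mathfrak a(x)=\frac12\int\langle i\dot x,x\rangle\,dt$. By a \emph{functional} we mean
$$\A=\mathfrak a+b,\qquad b(x)=\int_0^1F_t(x(t))\,dt+f(P_nx).$$
Here $F_t$ and $f$ are smooth and $G$-invariant, and each is the sum of a quadratic form and a function bounded in $C^2$, uniformly in $t$. For $f=0$ this is the action functional $\A_F$ of the Hamiltonian $F$. The distance between two functionals is
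$$\sup_x\left(\frac{|b(x)-b'(x)|}{1+\|x\|^2}+\frac{\|\nabla b(x)-\nabla b'(x)\|}{1+\|x\|}\right).$$
The \emph{truncation} $\A^{[N]}=\mathfrak a+b\circ P_N$ is again a functional. Truncation preserves inequalities between functionals.

The map $\nabla b$ is Lipschitz on $L^2$, and $\nabla\A$ differs by a bounded map from a self-adjoint operator $A_\infty=i\partial_t+B$. We call $\A$ \emph{regular} if $A_\infty$ is invertible and $0$ is not a critical value. In that case
\begin{equation}\label{eq:coercive}
\|x\|\le C(1+\|\nabla\A(x)\|),
\end{equation}
with $C$ locally uniform in $\A$. By Rellich's theorem, any sequence along which $\nabla\A\to0$ then has a subsequence converging to a critical point. We call a critical point \emph{negative} if its critical value is negative.

\begin{lemma}\label{lem:truncate}
Let $\A$ be regular and let $U$ be a neighbourhood of its set of critical values. Suppose that $\A'$ is close to $\A$ and that $N_0$ is large. Then every convex combination of $\A'$ and the $\A'^{[N]}$, $N\ge N_0$, has invertible $A_\infty$ and has its critical values in $U$.
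\end{lemma}

\begin{proof}
Take a sequence of such combinations $\mathfrak a+b_\nu$, with $\A'\to\A$ and $N_0\to\infty$, and critical points $x_\nu$ of them. The critical point equation gives $\|\dot x_\nu\|\le C(1+\|x_\nu\|)$, so $x_\nu/(1+\|x_\nu\|)$ is precompact in $L^2$. So is $\nabla b(x_\nu)/(1+\|x_\nu\|)$. Since $P_N\to1$ uniformly on compact sets and $\nabla b$ is Lipschitz,
$$\nabla\A(x_\nu)=\nabla b(x_\nu)-\nabla b_\nu(x_\nu)=o(1+\|x_\nu\|).$$
By \eqref{eq:coercive} the $x_\nu$ are bounded. A subsequence converges to a critical point of $\A$, and the critical values converge too. The same argument, applied to the quadratic parts, excludes unit vectors in the kernels of the operators $A_\infty$.
\end{proof}

\subsection{Floer cohomology below zero}
Let $\A_s=\mathfrak a+b_s$ be equal to regular functionals $\A_\pm$ for $\pm s\gg0$. We consider
\begin{equation}\label{eq:floer}
\partial_su+J(\partial_tu-i\nabla b_s(u))=Z(u).
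\end{equation}
Here $J$ is a uniformly bounded family of compatible almost complex structures on $W$. The term $Z$ is the sum of a bounded vector field on $W$, applied pointwise, and a bounded vector field on some $E_n$, evaluated at $P_nu(s,\cdot)$. The data $J,Z$ may depend on $t$ and on $w(s)$. Explicit dependence on $s$, for $b_s$ as well, is confined to a compact interval $I$.

Equation \eqref{eq:floer} reads $\partial_su=-T\nabla\A_s(u)+Z$, where $T=-Ji$ is symmetric, bounded, and at least some $c>0$. We require that, for a small $\epsilon$,
\begin{equation}\label{eq:small}
\partial_sb_s(x)\le\epsilon(1+\|x\|^2),\qquad \|Z(x)\|\le\tfrac c2\|\nabla\A_s(x)\|+\epsilon1_I(s),
\end{equation}
and that $Z$ vanishes near the critical points when $s\notin I$. The differential corresponds to $I=\emptyset$.

The degree and orientation line of a nondegenerate critical point are the index and determinant line of $\partial_s+i\partial_t+B(s)$. Here $B(s)$ runs from the Hessian of $b$, for $s\ll0$, to a small positive scalar, for $s\gg0$. The possible $B$ form a convex set, so these are well defined, and gluing orients the moduli spaces. For Hamiltonians these are the usual conventions.

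\begin{prop}\label{prop:floer}
Counting solutions of \eqref{eq:floer} between negative critical points defines $\F_p[\hbar]$-modules $H_G^*(\A)$, which form a local system on the space of regular functionals. For regular $\A_+\le\A_-$ there are functorial continuation maps $H^*_G(\A_+)\to H_G^*(\A_-)$. They commute with parallel transport along paths of such pairs, and they agree with parallel transport when $\A_+$ and $\A_-$ are close. The same holds for the nonequivariant groups $H^*(\A)$.
\end{prop}

\begin{proof}
For Hamiltonians this is filtered Floer theory as in \cite{FH}. We check that the construction tolerates the finite rank terms. Assume first that the negative critical points are nondegenerate.

\emph{Energy.} For a solution with limits $x_\pm$, put $\mathcal E=\int\|\nabla\A_s(u)\|^2ds$ and $\ell=\sup_s\|u(s,\cdot)\|$. Differentiating $\A_s(u)$ and using \eqref{eq:small} gives
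$$\tfrac c4\mathcal E\le\A_-(x_-)-\A_+(x_+)+C\epsilon(1+\ell^2),\qquad\int\|\partial_su\|^2ds\le C(1+\mathcal E).$$
By \eqref{eq:coercive}, every unit interval outside $I$ contains a point where $\|u\|^2\le C(1+\mathcal E)$. The second inequality then gives $\ell^2\le C(1+\mathcal E)$. For small $\epsilon$ it follows that $\mathcal E$ and $\ell$ are bounded, and that $\A_+(x_+)\le\A_-(x_-)+O(\epsilon)$. Since $0$ is a regular value, solutions between negative critical points can break only at negative critical points. These estimates are uniform when two homotopies are joined by a long neck.

\emph{Compactness.} The bounds above control $u$ in $W^{1,2}$, hence in $L^4$, on unit cylinders. So $g=\partial_su+J\partial_tu$ is bounded in $L^4$ there. Let $e(\rho)$ be the Dirichlet energy of $u$ on a disc of radius $\rho$. The identity $|du|_J^2=|g|_J^2+2\omega(\partial_su,\partial_tu)$ and the isoperimetric inequality give
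$$e(\rho)\le C\rho\,e'(\rho)+C\rho,$$
where we may take $C>2$. Hence $e(\rho)\le C'\rho^{1/C}$, and Morrey's lemma gives a uniform H\"older bound. Elliptic regularity then bounds all derivatives, because the nonlocal terms are smooth functions of finitely many Fourier coefficients.

\emph{Transversality.} In a unitary trivialisation the linearisation is $\partial_s+i\partial_t+B(s)$ with $B(s)$ bounded on $L^2$, so it is Fredholm \cite{RS}. By \cite{AN}, a nonzero element of its cokernel vanishes on no circle $\{s\}\times\R/\Z$. For continuation maps $Z$ may be varied freely over $I$, which suffices once $n$ is large.

For the differential, a constant $u$ has invertible linearisation. Along a nonconstant $u$ the action decreases strictly. So $s\mapsto u(s,\cdot)$ is an embedded curve, and it leaves the small neighbourhoods on which $Z$ must vanish. Thus $Z$ can be varied near a single point $(w(s_0),P_nu(s_0,\cdot))$, and equivariance is no constraint because $G$ acts freely on $S^\infty$. By compactness a finite $n$ suffices in each range of degrees.

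Gluing and the homotopy arguments are now the usual ones \cite{Sa}. They give maps for all pairs that are close to an ordered pair, independent of the data and compatible with composition. Between nearby functionals there are maps in both directions, and they are mutually inverse.

\emph{Degenerate functionals.} For large $n$, Lyapunov--Schmidt reduction \cite{CZ} replaces $\A$ by an invariant function on $E_n$. Adding $f\circ P_n$ to $\A$ adds $f$ to this function. Invariant Morse functions are dense \cite{Wa}, so nondegenerate functionals are dense. We define $H^*_G(\A)$ by any nearby nondegenerate functional. The maps between nearby functionals make this canonical and define the local system.
\end{proof}

Call a smooth path of regular functionals with auxiliary data \emph{rigid} if the negative critical points stay nondegenerate along it, and the moduli spaces between them stay transverse.

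\begin{lemma}\label{lem:rigid}
Parallel transport along a rigid path is induced by the isomorphism of complexes which follows each critical point.
\end{lemma}

\begin{proof}
For translation invariant continuation data, the solutions of index zero are the stationary ones. They are transverse, and there are no broken solutions of index zero. By compactness and the implicit function theorem, the count is the same for nearby data. Now subdivide the path.
\end{proof}

\subsection{The spaces}
Let $f$ be an invariant function on $E_N$ which is the sum of a nondegenerate quadratic form and a $C^2$-bounded function, and which has $0$ as a regular value. Put
$$X(f)=\{f\le0\}/\{f\le-a\},\qquad a\gg0.$$
By equivariant Morse theory this has the homotopy type of a finite $G$-complex. The Borel--Morse complex of the negative critical points computes $\tilde H^*_G(X(f))$; compare \cite{SS}.

If $f_+\le f_-$, then Morse continuation is pullback under the map $X(f_-)\to X(f_+)$ induced by inclusion. This is because the flow of a monotone homotopy keeps each sublevel set of $f_-$ inside the corresponding sublevel set of $f_+$. A path $f_\tau$ gives an equivariant homotopy equivalence, by the flow of $-(\partial_\tau f)\nabla f/|\nabla f|^2$ cut off to neighbourhoods of the two levels.

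Call a functional \emph{split} if it has the form $f(P_Nx)+\mathfrak a((1-P_N)x)$. For such functionals take $J=i$, and let $Z$ be a vector field on $E_N$. Then $y=(1-P_N)u$ solves $\partial_sy+i\partial_ty=0$, and this operator is invertible on $E_N^\perp$. So the Floer complexes and continuation maps are those of Morse theory for $f$. The degrees are shifted by the real dimension of $\bigoplus_{k=1}^Ne^{2\pi ikt}W\cong W^N$.

Now let $\A$ be regular and $N$ large. The functional $\A^{[N]}$ is split, with $f=\A|_{E_N}$. Write $X_N(\A)=X(f)$. By Lemma \ref{lem:truncate}, the segment from $\A$ to $\A^{[N]}$ consists of regular functionals. Transport along it defines an isomorphism
$$\Theta_N:H^*_G(\A)\to\tilde H_G^{*+2N\dim W}(X_N(\A)),$$
and similarly for $H^*(\A)$.

\begin{lemma}\label{lem:theta}
The maps $\Theta_N$ turn continuation into pullback under inclusion, and parallel transport into pullback under the equivalences above. For $N<N'$, the maps $\Theta_N$ and $\Theta_{N'}$ differ by the Thom isomorphism of $W^{N'-N}$ and an equivariant homotopy equivalence. On fixed sets, all these maps restrict to those of the functional $\A^G$ obtained by restricting $\A$ to loops in $W^G$.
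\end{lemma}

\begin{proof}
If $\A_+\le\A_-$, then the two segments leading to their truncations form a path of ordered pairs. Proposition \ref{prop:floer} reduces the first claim to split functionals, where we have seen it. Parallel transport is locally a composition of continuation maps and their inverses, because nearby functionals are both bounded above by $\A+\epsilon(1+\|x\|^2)$.

By Lemma \ref{lem:truncate}, the triangle spanned by $\A$, $\A^{[N]}$ and $\A^{[N']}$ consists of regular functionals. The side opposite $\A$ consists of functionals that are split for $N'$. At the vertex $\A^{[N]}$, the function on $E_{N'}$ is the sum of $f$ and a Hermitian form with negative space $W^{N'-N}$. Adding such a form leaves the Morse complex unchanged and induces the Thom isomorphism.

Finally, critical points of $\A^G$ are critical points of $\A$, so $\A^G$ is regular. Every path used above restricts to the corresponding path for $\A^G$.
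\end{proof}

\begin{defn}\label{def:operations}
For a regular functional $\A$ on loops in $W$, and for large $N$, set
\begin{align*}
\St&=(-\hbar^{p-1})^{-N\dim W}(\Theta_N^{-1}\otimes1)\circ\St\circ\Theta_N:&H^*(\A)&\to H^*(\A)\otimes\hat R,\\
\Loc&=e(W/W^G)^{-N}(\Theta_N^{-1}\otimes1)\circ\mathrm{res}\circ\Theta_N:&H^*_G(\A)&\to H^*(\A^G)\otimes\hat R.
\end{align*}
Here $\mathrm{res}$ is restriction to $X_N(\A)^G=X_N(\A^G)$. In the first line the action on $W$ is ignored.
\end{defn}

By Lemma \ref{lem:theta} and Section \ref{sec:steenrod}, these maps do not depend on $N$, and they commute with continuation and with parallel transport. By Borel's localisation theorem, $\Loc$ becomes an isomorphism after inverting $\hbar$.

\subsection{External powers}
Let $V$ be a Hermitian space with trivial action. A regular functional $\A$ on loops in $V$ is \emph{$q$-separated} if a sum of $q$ critical values is positive as soon as one of them is positive. By Lemma \ref{lem:truncate} this is an open condition.

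In this case $\A^\oplus(x_0,\dots,x_{q-1})=\sum_a\A(x_a)$ is a regular functional on loops in $V^q$. Its negative critical points are the tuples of negative critical points of $\A$. With product data, its complex is the $q$-th tensor power of the complex of $\A$. So there are classes $x\otimes y\in H^*(\A^\oplus)$ when $q=2$, and $x^{\otimes p}\in H^*_G(\A^\oplus)$ when $q=p$.

\begin{lemma}\label{lem:power}
For large $N$, inclusion induces an equivariant homotopy equivalence $X_N(\A)^{\wedge q}\to X_N(\A^\oplus)$. Under it,
$$\Theta_N(x\otimes y)=\Theta_N(x)\times\Theta_N(y),\qquad\Theta_N(x^{\otimes p})=\Theta_N(x)^{\otimes p}.$$
\end{lemma}

\begin{proof}
The segment from $\A$ to $\A^{[N]}$ consists of $q$-separated functionals. With product data, transport along the corresponding segment for $\A^\oplus$ is the tensor power of transport for $\A$, on the chain level. So we may assume that $\A$ is split and that $f$ is Morse.

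The pairs $(\{f\le0\},\{f\le-a\})^q$ and $(\{f^\oplus\le0\},\{f^\oplus\le-a\})$ are equivariant index pairs for the same isolated invariant set. This set consists of the tuples of negative critical points and the gradient lines between them. Hence inclusion induces an equivariant homotopy equivalence. The Morse complex of $f^\oplus$ is the cellular complex of the product cell structure. There the two formulae are the definitions of the cross product and of the external power.
\end{proof}

\section{The equivariant pair-of-pants as a continuation map}\label{sec:pants}

Let $V=\C^m$. A Hamiltonian $F$ on $V$ is a \emph{$q$-model} if:
\begin{itemize}
\item outside a compact set $F_t=\varepsilon(t)|z|^2+c(t)$, with $\varepsilon\ge0$ and $0<\int_0^1\varepsilon<\pi/q$;
\item no $q$-periodic orbit has action zero, and those of negative action are nondegenerate;
\item $\A_F$ is $q$-separated.
\end{itemize}
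We write $HF^*_{<0}$ and $HF^*_{eq,<0}$ for the Floer groups generated by orbits of negative action, so that $HF^*_{<0}(F)=H^*(\A_F)$.

The products of Section \ref{sec:product} are defined on these groups. Indeed, with $J=i$ at infinity, $|u|^2$ is subharmonic where it is large. Also, if the output has negative action, then the inputs have negative total action, and so each input is negative.

\subsection{Folding long loops}
Let $W=V^q$, and let $\sigma(\xi)_a=\xi_{a+1}$ be the cyclic shift. Write $\sigma=e^{-2\pi iD}$, where $D$ is Hermitian with eigenvalue $j/q$ on a subspace $W_j$, for $0\le j<q$. Thus $D\ge0$, and its kernel $W_0$ is the diagonal. Put $F_t^\oplus(\xi)=\sum_aF_t(\xi_a)$.

Let $\alpha:\R\to\R$ be smooth with $\alpha(t+1)=\alpha(t)+2\pi$. The formula
$$(\Gamma_\alpha x)(t)=e^{i\alpha(t)D}\big(x(t+a)\big)_{a=0}^{q-1}$$
identifies $q$-periodic loops in $V$ with $1$-periodic loops in $W$. This is a form of the standard unfolding of an iterated map, which is also used in \cite{He}. It takes rotation by $1$ to $\sigma$, and it takes the action functional of $F$ to that of
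$$F_\alpha(t,\eta)=\tfrac12\alpha'(t)\langle D\eta,\eta\rangle+F^\oplus_t(e^{-i\alpha(t)D}\eta).$$
Transporting the almost complex structures as well, we obtain
\begin{equation}\label{eq:fold}
HF^*_{<0}(q\cdot F)=H^*(\A_{F_\alpha}),\qquad HF^*_{eq,<0}(p\cdot F)=H^*_G(\A_{F_\alpha})\quad(q=p).
\end{equation}
The reference scalar $\epsilon$ used for gradings and orientations becomes $\alpha'D+\epsilon$. Its mean has eigenvalues in $(0,2\pi)$, so it is joined to $\epsilon$ by a complex linear operator of index zero. This identifies the gradings and the orientation lines.

The functions $\alpha$ form a convex set, and varying $\alpha$ gives rigid paths. By Lemma \ref{lem:rigid}, the identifications \eqref{eq:fold} agree under parallel transport. On loops in the diagonal, every $\A_{F_\alpha}$ equals $q\A_F$. The metric is multiplied by $q$ too, so the equations there are those of $\A_F$.

Let $F^\flat=F_\alpha$ for $\alpha(t)=2\pi t$. In this case $\Gamma_\alpha$ takes the span of the Fourier modes with frequencies in $\frac1q\Z\cap(-N-1,N]$ to $E_N$. For a $p$-model $F$ we define
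$$X=X_N(\A_F),\qquad X^{(p)}=X_N(\A_{F^\flat}),\qquad d=Nm.$$
So $X^{(p)}$ is the Conley index of the truncated action functional on $p$-periodic loops, and $X$ is its fixed set. We let $\Theta$ and $\St$ be the maps attached to $\A_F$ in Section \ref{sec:linear}, and $\Theta_{eq}$ and $\Loc$ be those attached to $\A_{F^\flat}$.

\subsection{Removing the branch point}

\begin{prop}\label{prop:key}
Let $F$ be a $q$-model with $F_t=0$ for $t$ near $0$. There is an $\alpha$ with $F^\oplus\le F_\alpha$ such that the product defined by $S_q$ is the continuation map $H^*(\A_F^\oplus)\to H^*(\A_{F_\alpha})$. For $q=p$, the equivariant product $\mathcal P$ is the continuation map $H^*_G(\A_F^\oplus)\to H^*_G(\A_{F_\alpha})$.
\end{prop}

\begin{proof}
Suppose that $F_t=0$ for $|t|\le2\delta$. Choose the data for the complexes and the product so that over this strip $J=i$ and there is no perturbation. By unique continuation, transversality can be achieved by varying the data elsewhere.

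\emph{Step 1: smoothing a logarithm.} Let $L(s,t)$ be the principal branch of $\log(1-e^{-2\pi(s+it)})$. It is holomorphic off the slit $\{s\le0,\ t=0\}$, and it decays as $s\to+\infty$. Its real part is subharmonic on the whole cylinder, with a logarithmic pole at the origin.

Let $\varphi$ be a regularised maximum of $\operatorname{Re}L$ and a very negative constant. It is smooth and subharmonic, and it equals $\operatorname{Re}L$ outside the disc of radius $\delta$ about the origin. Define
$$\psi=\varphi+i\int_s^\infty\partial_t\varphi\,ds',\qquad\kappa=\int_s^\infty\Delta\varphi\,ds'.$$
Direct differentiation gives
\begin{equation}\label{eq:kappa}
(\partial_s+i\partial_t)\psi=-\kappa,\qquad\kappa\ge0,\qquad\partial_s\kappa\le0.
\end{equation}
Outside the region $\{s\le\delta,\ |t|\le\delta\}$ we have $\kappa=0$, and $\psi=L$ by the Cauchy--Riemann equations.

For $s<-\delta$ and $0<t<1$, the difference $\psi-L$ is imaginary and independent of $s$. Write it as $i\alpha(t)$. By \eqref{eq:kappa}, $\alpha'=\kappa$ there. The function $\operatorname{Im}L$ tends to $\pi$ as $t\to0^+$ and to $-\pi$ as $t\to1^-$. So $\alpha$ extends smoothly to $\R$ with $\alpha(t+1)=\alpha(t)+2\pi$. Moreover $\alpha(t)\in2\pi\Z$ whenever $F_t\ne0$. Hence
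$$K_{s,t}(\eta)=F_t^\oplus(\eta)+\tfrac12\kappa(s,t)\langle D\eta,\eta\rangle$$
equals $F_\alpha$ for $s\ll0$ and $F^\oplus$ for $s\gg0$, and it satisfies $\partial_sK\le0$.

\emph{Step 2: the moduli spaces.} Over the slit cylinder, $S_q$ has the sheets $y_a=e^{(L-2\pi ia)/q}$. For $u:S_q\to V$, let $\mathbf u$ be the $W$-valued map formed by its restrictions to the sheets. Set
$$\eta=e^{\psi D}e^{-LD}\mathbf u.$$
Decompose $u$ under the deck group as $u=\sum_{j=0}^{q-1}y^jf_j$, where the $f_j$ are defined on the cylinder minus the origin. The $W_j$-component of $e^{-LD}\mathbf u$ is $(e^{-2\pi iaj/q}f_j)_a$. So $\eta$ is smooth across the slit. Since $y^q$ is a local coordinate on the cylinder, $u$ is holomorphic near the branch point exactly when all the $f_j$ extend holomorphically over the origin.

Over the strip $|t|<2\delta$, equation \eqref{eq:pants} says that $u$ is holomorphic. By \eqref{eq:kappa}, this holds if and only if $\eta$ is a smooth solution there of
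$$\partial_s\eta+i\partial_t\eta+\kappa D\eta=0.$$
Where $|t|>\delta$ we have $\eta=\mathbf u$. There \eqref{eq:pants} is Floer's equation for $F^\oplus$, with the direct sum of the data on the sheets.

So $u\mapsto\eta$ is a bijection from solutions of \eqref{eq:pants} to solutions of \eqref{eq:floer} for the homotopy $K$, with the small perturbation playing the role of $Z$. At the positive end $\eta=\mathbf u$. At the negative end, sheet $a$ is the part $a<t<a+1$, so $\eta=\Gamma_\alpha u$. The deck group acts on $\eta$ through $\sigma$. The bijection therefore applies equally to pairs $(w,u)$.

\emph{Step 3: the linearisations.} For each of the two linearised operators, consider the two-term subcomplex whose target consists of forms vanishing near the branch point, or near the origin, and whose source is their preimage. The $\bar\partial$-equation is locally solvable, so this subcomplex has the same kernel and cokernel as the whole operator. The formula of Step 2 identifies the two subcomplexes. Hence transversality and determinant lines correspond.

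On both sides the orientations are obtained, by gluing and deformation, from the complex orientation of a complex linear operator. Our identification is complex linear, so the signs agree.
\end{proof}

\begin{rmk}\label{rmk:reparam}
The assumption on $F$ is harmless. Let $\beta$ be a nondecreasing smooth function with $\beta(t+1)=\beta(t)+1$ that vanishes near $0$. Put $\beta_\tau=(1-\tau)t+\tau\beta$ and $F^\tau_t=\beta_\tau'(t)F_{\beta_\tau(t)}$. If $\phi^t$ is the flow of $F$, then $u\mapsto\phi^{\beta_\tau(t)}(\phi^t)^{-1}u$ carries orbits, cylinders and solutions of \eqref{eq:pants} for $F$ to those for $F^\tau$, with transported data. It preserves actions. So the $F^\tau$ are $q$-models with the same products, and the associated paths of functionals are rigid.
\end{rmk}

\begin{prop}\label{prop:linear}
Let $F$ be a $p$-model and let $N$ be large. There is a $G$-map $\pi:X^{(p)}\to X^{\wedge p}$, homotopic to the diagonal on the fixed set, such that $\Theta_{eq}\PS(x)=\pi^*(\Theta(x)^{\otimes p})$ for all $x\in HF^*_{<0}(F)$. Consequently $\Loc\circ\PS=\St$.
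\end{prop}

\begin{proof}
By Remark \ref{rmk:reparam} and Lemmas \ref{lem:rigid} and \ref{lem:theta}, we may assume that $F_t=0$ near $t=0$. Take $\alpha$ from Proposition \ref{prop:key}, and let $\pi$ be the composition
$$X^{(p)}\simeq X_N(\A_{F_\alpha})\longrightarrow X_N(\A_F^\oplus)\simeq X^{\wedge p}.$$
The first map comes from the segment joining $2\pi t$ to $\alpha$. The second is induced by inclusion, and the third is the equivalence of Lemma \ref{lem:power}. The formula for $\Theta_{eq}\PS$ follows from Proposition \ref{prop:key} and Lemmas \ref{lem:theta} and \ref{lem:power}.

All the functionals involved restrict to $p\A_F$ on loops in the diagonal. So on fixed sets $\pi$ is homotopic to the identity of $X$, included diagonally. Thus $\mathrm{res}\,\Theta_{eq}\PS(x)=\St(\Theta(x))$. The two normalising factors in Definition \ref{def:operations} are both $(-\hbar^{p-1})^{-d}$.
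\end{proof}

\section{Euclidean models for Liouville manifolds}\label{sec:models}

\subsection{Embeddings}
The following lemma is standard.

\begin{lemma}\label{lem:embed}
Let $M^{2n}$ be stably framed. For large $k$, a neighbourhood of the skeleton of $M\times\C^k$ has an exact symplectic embedding $\iota$ into $\C^{n+k}$ whose derivative represents the framing. Any two such embeddings become isotopic near the skeleton after taking products with identity maps of $\C$.
\end{lemma}

\begin{proof}
Let $C=\{r\le1\}$, and choose an embedding $(g_1,\dots,g_m):C\to\R^m$. The $dg_l$ span $T^*C$, so $\theta=\sum f_l\,dg_l$ for some functions $f_l$. Then $j=(f_l+ig_l)_l$ is an exact symplectic embedding of $C$ into $\C^m$.

For large $m$, homotopy classes of stable framings of $TM$ correspond to homotopy classes of trivialisations of the symplectic normal bundle of $j$. The symplectic neighbourhood theorem now gives $\iota$. It is exact because its domain can be taken to retract onto $C$.

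If $j_0,j_1$ are exact symplectic embeddings of $C$ into $\C^m$, then so is $(j_0\cos\tau,j_1\sin\tau)$ into $\C^{2m}$. Together with a unitary rotation, this joins $(j_0,0)$ to $(j_1,0)$. The neighbourhood theorem with parameters gives the second claim.
\end{proof}

Let $\Phi^T$ be the Liouville flow of $M\times\C^k$. The maps $\iota_T=e^{T/2}\,\iota\circ\Phi^{-T}$ are again exact symplectic embeddings. Their domains contain any given compact set once $T$ is large.

\subsection{Stabilisation}
We first show that a factor $\C$ can be added without changing any moduli space. The argument is the usual one for automatic transversality in complex codimension one \cite{HLS,HWZ}. Write $z$ for the coordinate on $\C$, and put $\mu=|z|^2$.

\begin{lemma}\label{lem:normal}
Let $Q$ be a symplectic manifold. On $Q\times\C$, consider Floer's equation of period $1$ or $q$, a continuation equation, or \eqref{eq:pants}. Suppose that the Hamiltonians $K$ depend on $z$ only through $\mu$, and that the almost complex structures $J'$ equal $J\oplus i$ along $Q\times0$. Let $u$ be a solution asymptotic to nondegenerate orbits in $Q\times0$ along which $0<\partial_\mu K<\pi/q$. Then $u$ lies in $Q\times0$, and the normal part of its linearisation is invertible.
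\end{lemma}

\begin{proof}
We have $dz(X_K)=2i(\partial_\mu K)z$, and the form $dz\circ J'-i\,dz$ vanishes along $Q\times0$. Applying $dz$ to the equation therefore shows that $z\circ u$ solves a real linear Cauchy--Riemann equation on the trivial line bundle. On an end of length $l$, the asymptotic operator is $i\partial_t+a(t)$ with $0<\int_0^la<2\pi$. Its eigenfunctions of winding number $k$ have eigenvalue $(\int_0^la-2\pi k)/l$.

A nonzero decaying solution of such an equation has winding number at most $0$ at each positive end, and at least $1$ at the negative end \cite{HWZ}. Its algebraic number of zeros is then negative, which contradicts the similarity principle. So $z\circ u=0$.

The same argument shows that every Cauchy--Riemann operator with these asymptotics is injective. Such operators have index zero, since all the asymptotics have degree zero. So they are invertible. They form a convex set, so they do not affect signs.
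\end{proof}

Fix a smooth function $\gamma$ on $[0,\infty)$ with $\gamma(0)=1$, $\gamma'>0$, and $\gamma(x)=x$ for $x\ge2$. For $\delta>0$,
$$r'=r\,\gamma(\delta\mu/r)$$
is a radial function on $M\times\C$. It equals $r$ where $\mu=0$, and it equals $\delta\mu$ where $\delta\mu\geq2r$.

Let $H$ be $q$-admissible, with $H=\lambda r+c$ for $r\ge r_0$, and assume that $\lambda\delta\max\gamma'<\pi/q$. A \emph{stabilisation} of $H$ is a Hamiltonian $H'$ on $M\times\C$, depending on $z$ only through $\mu$, such that
$$H'|_{M\times0}=H,\qquad0<\partial_\mu H'<\pi/q,\qquad H'=\lambda r'+c\ \text{ outside a compact set}.$$
These conditions are convex. To satisfy them, use $\lambda r'+c$ over $\{r>r_0\}$. Over $\{r<2r_0\}$ use $\lambda\delta\mu+c+\beta(\mu)(H-c)$, where $\beta$ is a compactly supported function with $\beta(0)=1$ and very small derivative. Then patch by a partition of unity on $M$.

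The flow of $H'$ preserves $\mu$, and in time $q$ it rotates $z$ by an angle in $(0,2\pi)$. So the $q$-periodic orbits of $H'$ are those of $H$, with the same actions and degrees, and $H'$ is $q$-admissible.

Along $M\times0$ we have $dr'=dr$. We can therefore extend almost complex structures that are of contact type at infinity to such structures on $M\times\C$, equal to $J\oplus i$ along $M\times0$. We do this by a fixed rule, so that equivariance is preserved. By Lemma \ref{lem:normal}, the complexes, continuation maps and products for $H$ and $H'$ coincide.

\subsection{Cutting off}
Stabilise $k$ times, obtaining $\tilde H$ and $\tilde r$ on $\tilde M=M\times\C^k$. We now use the cut-off from Viterbo's transfer map \cite{V1}.

Subtract a constant so that all $q$-periodic orbits of $\tilde H$ have negative action. Let $a\ge0$ bound the absolute values of the actions of the $1$-periodic orbits. Let $\nu\in(0,1]$ be maximal such that no Reeb period of $\tilde M$ lies in $((1-\nu)q\lambda,q\lambda]$. Choose $\varrho$ so large that $\tilde H=\lambda\tilde r+c$ for $\tilde r\ge\varrho/2$, and that
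\begin{equation}\label{eq:large}
\lambda\varrho\nu+c>qa.
\end{equation}
Embed $\{\tilde r\le3\varrho\}$ in $V=\C^{n+k}$ by some $\iota_T$. Let $\chi$ be a smooth concave function, equal to $x$ for $x\le1$ and constant for $x\ge2$. Put
$$F=\tilde H\ \text{ on }\{\tilde r\le\varrho\},\qquad F=\lambda\varrho\,\chi(\tilde r/\varrho)+c\ \text{ on }\{\varrho\le\tilde r\le3\varrho\},$$
and extend $F$ to $V$ by a constant. Finally add $g(|z|^2)$, where $g$ is convex, vanishes on a ball containing the embedded domain, and is eventually linear with slope in $(0,\pi/q)$. We call $F$ a \emph{$q$-model for $H$}. It is also a $1$-model for $H$.

\begin{lemma}\label{lem:model}
The Hamiltonian $F$ is a $q$-model in the sense of Section \ref{sec:pants}. There are identifications
$$HF^*(H)=HF^*_{<0}(F),\qquad HF^*(q\cdot H)=HF^*_{<0}(q\cdot F),$$
and for $q=p$ also $HF^*_{eq}(p\cdot H)=HF^*_{eq,<0}(p\cdot F)$. They respect the products.
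\end{lemma}

\begin{proof}
The embedding is exact, so actions can be computed in $\tilde M$. A new $q$-periodic orbit in $\{\tilde r=\varrho x\}$, $x\ge1$, has $\chi'(x)\le1-\nu$. By concavity its action per unit time is
$$\lambda\varrho(\chi(x)-x\chi'(x))+c\ \ge\ \lambda\varrho(1-\chi'(x))+c\ \ge\ \lambda\varrho\nu+c.$$
The remaining new orbits are constant, with action at least $\lambda\varrho+c$ per unit time. By \eqref{eq:large}, $F$ is a $q$-model whose negative orbits are those of $\tilde H$.

By exactness again, the Liouville form of the embedded domain extends to a primitive on $V$. Choose data that are of contact type near $\{\tilde r=3\varrho/4\}$, and apply Lemma \ref{lem:escape} both in $V$ and in $\tilde M$. It shows that the moduli spaces between these orbits are the same in the two manifolds.
\end{proof}

We use this lemma to transfer $X$, $X^{(p)}$, $\Theta$, $\Theta_{eq}$, $\St$ and $\Loc$ from $F$ to $H$. For $\St$ a $1$-model suffices.

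\begin{prop}\label{prop:invariance}
The maps $\St$ and $\Loc$ depend only on the homotopy class of the stable framing, and they commute with continuation maps.
\end{prop}

\begin{proof}
Fix $H$ and its auxiliary data on $M$, and first fix $\iota$. Each number $\delta$ ranges over an interval. The stabilisations, the constant, $\chi$ and $g$ range over convex sets, while $\varrho$ and $T$ need only be large. Any two models are therefore joined by a path of models. An isotopy of $\iota$ also gives such a path. Along these paths the negative orbits and the moduli spaces between them are always those of $H$ in $M$. So the paths are rigid, and $\St$ and $\Loc$ do not change, by Lemma \ref{lem:rigid}.

Next replace $\iota$ by $\iota\times\mathrm{id}_\C$, and stabilise once more. The resulting model $F'$ on $V\times\C$ depends on the last coordinate only through $\mu$. It restricts to a model $F$ on $V\times0$, and it satisfies $0\le\partial_\mu F'<\pi/q$.

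Consider the segment from $F'$ to $F+\varepsilon\mu$, where $0<\varepsilon<\pi/q$. After its initial point $\partial_\mu>0$, so all $q$-periodic orbits lie in $V\times0$. The segment thus consists of regular functionals. By Lemma \ref{lem:normal} it is rigid, for any path of almost complex structures equal to $J\oplus i$ along $V\times0$. We end at the product structure.

At that end each functional is the sum of the old one and a nondegenerate Hermitian form, which is diagonal in the Fourier modes. This form stays nondegenerate during truncation, and it changes neither complexes nor continuation maps. So $\Theta$ and $\Theta_{eq}$ change by the Thom isomorphisms of $\C^N$ and $(\C^p)^N$. The factors in Definition \ref{def:operations} compensate for these. Lemma \ref{lem:embed} now gives the first claim.

Finally, let $H_\pm$ have slopes $\lambda_+\le\lambda_-$. Use the same $\delta$'s, $\varrho$, $T$, $\chi$ and $g$ for both, and adjust the constants so that $F_+\le F_-$. Lemmas \ref{lem:escape} and \ref{lem:normal} apply to the linear homotopy between the models. They identify its continuation maps with those of $H_\pm$ in $M$. Both $\St$ and $\Loc$ commute with the former, by Section \ref{sec:linear}. Taking $H_+=H_-$ also gives independence of the auxiliary data on $M$.
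\end{proof}

\section{$\St$ and the equivariant pair-of-pants for an arbitrary Hamiltonian}\label{sec:proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:space}]
Choose a $p$-model for $H$. Theorem \ref{thm:space} and the identity $\Loc\circ\PS=\St$ follow from Proposition \ref{prop:linear} and Lemma \ref{lem:model}. Property (1) is Proposition \ref{prop:invariance}, and (2) was noted after Definition \ref{def:operations}.

It remains to prove (3). By (1) it suffices to treat $\tau H$, where $H$ is a fixed small autonomous Morse function and $\tau>0$ is very small. Let $F$ be an autonomous $p$-model for $H$. Then $\tau F$ is a $p$-model for $\tau H$. The set $\{F\le0\}=\{\tilde H\le0\}$ contains all critical points of the proper function $\tilde H$, so it is homotopy equivalent to $M$.

We use the argument of Salamon and Zehnder \cite[Theorem 7.3]{SaZ}. Take autonomous data for which the gradient equations are transverse, and slow down all homotopies by the factor $\tau$. For small $\tau$, the solutions that are counted are independent of $t$ and transverse, and there are none of lower index. Otherwise, multiple covers of $t$-dependent solutions would converge to a possibly broken $t$-independent one, which transversality excludes. This applies to Floer cylinders, to continuation cylinders and to PSS discs.

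So the data can be taken independent of $v$. Then $\Psi$ and $\Psi_{eq}$ become the Morse isomorphisms
$$H^*(\{F\le0\})\cong H^*(\A_{\tau F}),\qquad H^*(\{F\le0\})\otimes R\cong H^*_G(\A_{(\tau F)^\flat}).$$
These isomorphisms are unaffected by a change of the autonomous almost complex structure or by a small perturbation of $F$. We may therefore assume that $J=i$, and that the Euclidean gradient of $F$ is Morse--Smale below $0$.

Write $\B=\A_{(\tau F)^\flat}$ in the form $\frac12\langle Ax,x\rangle+\tau b(x)$, where $A=i\partial_t+2\pi D$. The kernel of $A$ is the space $V$ of constant diagonal loops. Let $\Pi$ be the projection onto it. With $A_N=i\partial_t+2\pi DP_N$, consider
$$\B^{[N]}(x)=\tfrac12\langle A_Nx,x\rangle+\tau b(P_Nx),\qquad\B'(x)=\tfrac12\langle A_Nx,x\rangle+\tau b(\Pi x).$$
Any convex combination of $\B$, $\B^{[N]}$ and $\B'$ has the form $\frac12\langle A''x,x\rangle+\tau b''(x)$. Here $A''$ has kernel $V$, and its other eigenvalues have absolute value at least $2\pi/p$. The map $\nabla b''$ preserves $V$, agrees there with $\nabla b$, and has a Lipschitz constant independent of $N$.

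For a gradient line $u$, the component $y=(1-\Pi)u$ thus satisfies
$$\|\partial_sy+A''y\|\le C\tau\|y\|.$$
When $C\tau<2\pi/p$ this forces $y=0$, first for critical points and then for trajectories between them. The same estimate shows that the operator $A_\infty$ and the linearisations are invertible on $V^\perp$. So all these functionals are regular, and their moduli spaces are the gradient lines of $F$.

By Lemma \ref{lem:rigid} we may compute $\Theta_{eq}$ using $\B'$. This functional is split, and its space is $S^{W^N}\wedge\{F\le0\}_+$. So, up to an equivariant homotopy equivalence, $\Theta_{eq}\circ\Psi_{eq}$ is the Thom isomorphism of $W^N$. The same argument on diagonal loops shows that $\Theta\circ\Psi$ is the Thom isomorphism of $V^N$, up to the restriction of this equivalence to the fixed set. Property (3) now follows from Definition \ref{def:operations} and Section \ref{sec:steenrod}.
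\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sh}]
By (1), the maps $\St$ and $\Loc$ and the identity between them pass to the direct limit. By (3) we have $\Loc\circ c^*_{eq}=c^*\otimes1$, which gives the inclusion of kernels. By (2) the kernel of $\Loc$ is $\hbar$-torsion, which gives equality after inverting $\hbar$.
\end{proof}

\begin{rmk}\label{rmk:monotone}
No map $\Loc$ with properties (1) and (3) exists for general monotone convex manifolds. Let $p=2$, and let $M$ be the total space of $\mathcal O(-1)\to\C P^m$, with hyperplane class $x$ and quantum variable $T$. By \cite[Section 8.2]{Wi}, $\ker c^*$ is spanned by $x^m+T$, and $\ker c^*_{eq}$ contains
$$Q\mathcal S(x^m+T)=x^mh^{2m}+T\sum_{i=1}^mx^ih^{2m-2i}+T^2.$$
The coefficient of $h^{2m}$ does not lie in $\ker c^*$. So $c^*\otimes1$ does not factor through $c^*_{eq}$.
\end{rmk}

\section{The symplectic Cartan relation}\label{sec:cartan}

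\begin{proof}[Proof of Theorem \ref{thm:cartan}]
By Corollary \ref{cor:sh} we must prove the relation for $\St$. Represent $x$ and $y$ in $HF^*(H)$ for a $2$-admissible $H$. Let $F$ be a $2$-model for $H$ with $\varrho$ large. Then $2\cdot F$ is a $1$-model for $2\cdot H$. By Remark \ref{rmk:reparam} we may replace $F$ by a Hamiltonian that vanishes near $t=0$.

Apply Proposition \ref{prop:key} with $q=2$, ignoring the symmetry. It shows that $x*y$ is the image of $x\otimes y$ under
$$H^*(\A_F^\oplus)\to H^*(\A_{F_\alpha})\cong H^*(\A_{F^\flat})\cong H^*(\A_{2\cdot F}).$$
The first map is a continuation map and the second is parallel transport, so both commute with $\St$. By Lemma \ref{lem:power} and \eqref{eq:classicalcartan}, it remains to show that the last identification commutes with $\St$.

That identification is induced by the linear map $\Gamma$ which reparametrises a $1$-periodic loop as a $2$-periodic one and then applies $\Gamma_{2\pi t}$. It takes $e^{2\pi i(2k-j)t}V$ to $e^{2\pi ikt}W_j$, for $j=0,1$, and it takes $\mathfrak a$ to $\mathfrak a+\pi\langle D\cdot,\cdot\rangle$. It therefore carries all functionals for $V$, with their auxiliary data, to functionals and data for $W=V^2$. After rescaling $s$ it matches the solutions of \eqref{eq:floer}. So it commutes with parallel transport, and we may replace $\A_{2\cdot F}$ by its truncation at level $2N$.

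Let $f$ be the corresponding function on $E_{2N}$. We have $E_N=\Gamma(E_{2N})\oplus e^{-2\pi iNt}W_1$, where $E_N$ now refers to $W$. The transported functional is the sum of three terms: $f$, a positive definite form on $e^{-2\pi iNt}W_1$, and the form $\mathfrak a+\pi\langle D\cdot,\cdot\rangle$ on $E_N^\perp$.

The last form stays nondegenerate when its second summand is scaled down to zero. This gives a rigid path to a split functional. The space of that functional is homotopy equivalent to $X(f)$, with the same Morse complex, and the degree shift is $4Nm$ on both sides. So the two operations $\St$ agree.
\end{proof}

\end{document}
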